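\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Cscr{\mathcal{C}}
\def\Kscr{\mathcal{K}}
\def\Lscr{\mathcal{L}}
\def\Mscr{\mathcal{M}}
\def\Oscr{\mathcal{O}}
\def\Pscr{\mathcal{P}}
\def\Sscr{\mathcal{S}}
\def\Iscr{\mathcal{I}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Packing cycles in planar graphs:\\ the edge-disjoint integrality gap is two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of packing a maximum number of disjoint cycles from an uncrossable family in a planar graph. It includes the packing of directed cycles and of odd cycles, and the fully planar disjoint paths problem. For edge-disjoint packing we prove that the integrality gap of the natural linear program is exactly~$2$, where the previous upper bound was about $3.49$, and we obtain a $(2+\epsilon)$-approximation algorithm. For vertex-disjoint packing we obtain a $(\frac73+\epsilon)$-approximation algorithm. Both algorithms improve on the ratio $3+\epsilon$ of Schlomberg, Thiele and Vygen and need only the same oracle. The bound on the edge version of the Erd\H{o}s--P\'osa ratio drops from $8.38$ to $4.8$. Our main tool is a new inequality for $\alpha$-critical planar graphs.
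\end{abstract}

\section{Introduction}

We are given a planar graph $G=(V,E)$, directed or undirected, and a family $\Cscr$ of simple cycles in $G$. We look for a largest subfamily whose members are pairwise vertex-disjoint, or pairwise edge-disjoint. We assume the following property, which is due to Goemans and Williamson~\cite{GW98}.

\begin{definition}[uncrossable]
The family $\Cscr$ is \emph{uncrossable} if, whenever $C_1,C_2\in\Cscr$ and a path $P_2$ of $C_2$ has only its two ends in common with $C_1$, one of the two paths $P_1$ of $C_1$ that join these ends is such that $P_1+P_2$ belongs to $\Cscr$ and $(C_1-P_1)+(C_2-P_2)$ contains a member of $\Cscr$.
\end{definition}

Examples are all cycles and all shortest cycles of a graph or digraph. In an undirected graph, further examples are the odd cycles and the \emph{$D$-cycles}, which use exactly one edge of a given set $D$ of demand edges.

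The family is accessed through an oracle. A \emph{support oracle} receives $X\subseteq E$ and returns the edges that lie on some cycle of $\Cscr$ avoiding $X$. A \emph{weight oracle} receives nonnegative edge weights and returns a lightest cycle of $\Cscr$. For the examples above, both can be implemented in polynomial time~\cite{STV}.

Schlomberg, Thiele and Vygen~\cite{STV} gave $(3+\epsilon)$-approximation algorithms for both packing problems, using a support oracle. Our first result improves both ratios under the same hypotheses.

\begin{theorem}\label{thm:approx}
Let $\epsilon>0$ be fixed. For a planar graph and an uncrossable family $\Cscr$ given by a support oracle, one can compute in deterministic polynomial time
\begin{itemize}[nosep]
\item[(a)] a $(\frac73+\epsilon)$-approximation of a largest vertex-disjoint subfamily of $\Cscr$;
\item[(b)] a $(2+\epsilon)$-approximation of a largest edge-disjoint subfamily of $\Cscr$.
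\end{itemize}
\end{theorem}

Packing $D$-cycles in a planar graph is the maximum disjoint paths problem in \emph{fully planar} instances, in which supply and demand edges together form a planar graph. Hence:

\begin{corollary}
In undirected fully planar instances, the maximum vertex-disjoint paths problem can be approximated within $\frac73+\epsilon$, and the maximum edge-disjoint paths problem within $2+\epsilon$.
\end{corollary}

To treat both problems together, let the set $R$ of \emph{resources} be $V$ (the \emph{vertex case}) or $E$ (the \emph{edge case}). The natural relaxation is
\begin{equation}\label{eq:lp}
\max\Bigl\{\sum_{C\in\Cscr}x_C \;:\; \sum_{C\in\Cscr:\,r\in C}x_C\le1\ \ (r\in R),\quad x\ge0\Bigr\}.
\end{equation}
In the edge case its integrality gap was shown to be at most $4$ by Garg, Kumar and Seb\H{o}~\cite{GKS22} for $D$-cycles, and in~\cite{STV} for all uncrossable families. Schlomberg~\cite{Sch24} lowered the bound to $(20+\sqrt{130})/9\approx3.49$ in both cases. Our second result determines the gap in the edge case.

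\begin{theorem}\label{thm:gap}
Every uncrossable family in a planar graph has an edge-disjoint subfamily whose size is at least half the value of the LP~\eqref{eq:lp} with $R=E$. For fixed $\epsilon>0$, a weight oracle or a support oracle suffices to find one of size at least $\frac1{2+\epsilon}$ times this value in polynomial time.
\end{theorem}

The factor $2$ cannot be improved. The graph $K_4$ has no two edge-disjoint cycles, but giving weight $\frac12$ to its four triangles yields LP value $2$. The factor is also tight for $D$-cycles~\cite{GKS22}. We do not obtain the analogue of Theorem~\ref{thm:gap} in the vertex case; see Section~\ref{sec:conclusion}.

\subsection{Outline of our key technical ideas}

As in earlier work, we start from an optimum LP solution $x$ with laminar support. We view it as a tree in which each cycle $C$ is an edge of length $x_C$. Two leaves of the laminar family that share a resource are then at distance at most $1$.

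In the edge case we find a cycle $C$ and a set $\Iscr$ of disjoint leaves inside $C$ that do not touch $C$, such that the LP value strictly inside $C$ is at most $2|\Iscr|$. Then we select $\Iscr$, delete everything inside $C$, and repeat. The four-color theorem pays for a length of $\frac12$ per leaf. The difficulty is to pay for the rest of the tree as well.

To do so, we delete edges from the planar conflict graph of the leaves as long as its stability number $\alpha$ stays the same. This leaves $\alpha$-critical components, and our \emph{Span Lemma} says that each component $H$ spans a subtree of length at most $2\alpha(H)$. For its proof we complete $H$ to a triangulation. If the triangulation is Hamiltonian, the subtree has length at most $|V(H)|/2\le2\alpha(H)$. Otherwise there are separating triangles. Each innermost one can cost an extra edge in a spanning tour, and we use criticality to show that each also adds $\frac14$ to the four-color bound on $\alpha(H)$.

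In the vertex case the conflict graph need not be planar, and the same method loses a term proportional to the number of leaves. This is harmless if there are few face-minimal cycles. If there are many, then a typical one meets little more than two cycles of an optimum packing, and we can branch.

Section~\ref{sec:prelim} collects tools and shows that a support oracle yields a weight oracle. Section~\ref{sec:span} proves the Span Lemma. Section~\ref{sec:round} proves Theorems~\ref{thm:gap} and~\ref{thm:approx}\,(b), and Section~\ref{sec:vertex} proves Theorem~\ref{thm:approx}\,(a). Applications and related work follow in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laminar families}

Fix an embedding of $G$ in the plane, and let $\inte(C)$ be the open disk bounded by a cycle $C$. We write $C\preceq C'$ if $\inte(C)\subseteq\inte(C')$. A family of cycles is \emph{laminar} if any two of its members are comparable or have disjoint interiors. Its $\preceq$-minimal members are its \emph{leaves}. The $\preceq$-minimal members of $\Cscr$ are called \emph{face-minimal}.

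Two cycles \emph{meet} if they share a resource. A \emph{packing} is a set of cycles no two of which meet. A weighting $x\ge0$ of a family is \emph{feasible} if it satisfies the constraints of~\eqref{eq:lp}.

\begin{proposition}\label{prop:between}
Let $C,C',D$ belong to a laminar family, with $C\preceq D$ and $C'\not\preceq D$. Then $D$ contains every resource shared by $C$ and $C'$.
\end{proposition}
\begin{proof}
The cycle $C$ lies in the closure of $\inte(D)$, and $C'$ avoids $\inte(D)$.
\end{proof}

The \emph{tree} of a laminar family $\Lscr$ has a node for each cycle and an extra root node. For each $C\in\Lscr$, an edge $e_C$ joins $C$ to its \emph{parent}. This is the smallest $D\in\Lscr$ with $C\prec D$, or the root if there is no such $D$. Given a weighting $x$, the edge $e_C$ has length $x_C$. We put
\[
\Lscr[C]:=\{D\in\Lscr:D\preceq C\},\qquad \Lscr(C):=\Lscr[C]\setminus\{C\}.
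\]

\subsection{Known results}

We use the four-color theorem~\cite{AH77} and Baker's approximation scheme for maximum stable sets in planar graphs~\cite{Bak94}. We also need the following special case of a theorem of Jackson and Yu. For $K_4$ it is immediate.

\begin{theorem}[{\cite[Theorem~4.1]{JY02}}]\label{thm:JY}
Let $A$ be a plane triangulation with at least four vertices and no separating triangle. Let $uvw$ and $W'$ be two distinct faces. Then $A$ has a Hamiltonian cycle that contains $wu$, $wv$, and a further edge that belongs to $W'$.
\end{theorem}

The next statements are from~\cite{STV}; the numbers refer to the arXiv version.

\begin{theorem}[\cite{STV}]\label{thm:STV}
Let $\Cscr$ be an uncrossable family in a plane graph.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item\label{it:exchange} \textnormal{(Lemma 21)} If $P_1$ and $P_2$ are $u$-$v$-paths in $C_1\in\Cscr$ and $C_2\in\Cscr$ respectively, then $P_1+P_2$ or $P_1+(C_2-P_2)$ contains a member of $\Cscr$.
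\item\label{it:lp} \textnormal{(Theorems 29 and 5)} The LP~\eqref{eq:lp} has an optimum solution with laminar support, and one can be computed in polynomial time with a weight oracle. The LP value is at most $5$ times the size of a largest packing.
\item\label{it:faces} \textnormal{(Propositions 13 and 14, Lemma 17)} A face-minimal cycle forms a laminar pair with every member of $\Cscr$. The face-minimal cycles can be listed in polynomial time with a support oracle. For fixed $\delta>0$, a largest vertex-disjoint subfamily of any given set of face-minimal cycles can be approximated within a factor $1-\delta$ in polynomial time.
\item\label{it:ecl} \textnormal{(Lemma 30)} Every nonempty laminar family has a member $C^*$ with a set of at most five vertices that hits all members sharing a vertex with $C^*$.
\end{enumerate}
\end{theorem}

\subsection{Implementing the weight oracle}

Our algorithms solve the LP, but Theorem~\ref{thm:approx} provides only a support oracle. This is enough.

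\begin{proposition}\label{prop:oracle}
For an uncrossable family, a weight oracle can be implemented in polynomial time with a support oracle.
\end{proposition}
\begin{proof}
Loops can be tested separately, and after a small perturbation all weights $w$ are positive. Let $w^*$ be the minimum weight of a cycle in $\Cscr$, and call the members of this weight \emph{optimal}. One oracle call decides whether a given cycle belongs to $\Cscr$.

We ignore directions on paths. Call a path \emph{extendable} if it has no edge or is a subpath of a member of $\Cscr$. This too takes one call: delete all other edges at the inner vertices of the path, and check whether its edges are returned. We use the following exchange property.
\begin{quote}
$(*)$ Let $Q$ be a $u$-$v$-subpath of an optimal cycle $C$, with $u\ne v$ and $w(Q)<w^*/2$. If $P$ is an extendable $u$-$v$-path with $w(P)\le w(Q)$, then $P+(C-Q)$ is an optimal cycle.
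\end{quote}
Indeed, $P+Q$ weighs less than $w^*$, so $P+(C-Q)$ contains a member of $\Cscr$ by Theorem~\ref{thm:STV}\,\ref{it:exchange}. It weighs at most $w^*$ and all weights are positive, so it equals that member.

Let $P_0(u,u)$ be the trivial path. For $k\ge1$, let $P_k(u,v)$ be a lightest extendable path among $P_{k-1}(u,v)$ and the paths $P_{k-1}(u,v')+e$, where $e$ joins $v'$ and $v$. It stays undefined if there is no such path. We claim that $P_k(u,v)$ is defined and weighs at most $w(Q)$ whenever $Q$ is as in $(*)$ and has at most $k$ edges. Write $Q=Q'+e$, where $Q'$ ends in $v'$. By induction, $P_{k-1}(u,v')$ weighs at most $w(Q')$. By $(*)$ it can replace $Q'$ in $C$; this is trivial if $Q'$ has no edge. Hence $P_{k-1}(u,v')+e$ is an extendable path, which proves the claim.

Finally, an optimal cycle can be written as $Q_1+e_1+Q_2+e_2$ with edges $e_1,e_2$ and possibly trivial paths $Q_1,Q_2$ of weight less than $w^*/2$. To see this, take a lightest edge as $e_2$, and let $Q_1$ be the longest path of weight less than $w^*/2$ that follows it. By $(*)$ we may replace first $Q_1$ and then $Q_2$ by paths $P_{|V|}(\cdot,\cdot)$. So we find an optimal cycle by trying all pairs $e_1,e_2$ in both orientations.
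\end{proof}

\section{The Span Lemma}\label{sec:span}

Graphs in this section are simple and undirected. For $A\subseteq V(H)$, let $\alpha(A)$ be the stability number of $H[A]$. The graph $H$ is \emph{$\alpha$-critical} if deleting any edge increases $\alpha(H)$.

\begin{definition}[placement, span]
Let $T$ be a tree with nonnegative edge lengths. A \emph{placement} of $H$ in $T$ maps the vertices of $H$ to nodes of $T$ so that adjacent vertices are mapped to nodes at distance at most $1$. We write $d(u,v)$ for the distance between the images of $u$ and $v$. We write $\spn(H)$ for the total length of the smallest subtree that contains all images.
\end{definition}

\begin{lemma}[Span Lemma]\label{lem:span}
Let $H$ be a connected $\alpha$-critical planar graph with $n\ge2$ vertices. Then every placement of $H$ satisfies
\[
\spn(H)\le2\alpha(H)\qquad\text{and}\qquad \spn(H)\le\tfrac12\bigl(n+\alpha(H)-1\bigr).
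\]
\end{lemma}

The first inequality gives Theorem~\ref{thm:gap}. The second is needed only in the vertex case.

\subsection{Small separators}

Let $H$ be connected and $\alpha$-critical. For every partition of $V(H)$ into nonempty sets $A$ and $B$ we have
\begin{equation}\label{eq:indec}
\alpha(H)<\alpha(A)+\alpha(B),
\end{equation}
because some edge $e$ joins $A$ and $B$, and $\alpha(H)<\alpha(H-e)\le\alpha(A)+\alpha(B)$.

The following decomposition is classical. It goes back to Gallai, Plummer and Wessel (see~\cite[Chapter~12]{LP86}), and we include a proof.

\begin{lemma}\label{lem:twocut}
A connected $\alpha$-critical planar graph $H$ has no cut vertex. Suppose that $V(H)\setminus\{u,v\}$ splits into nonempty sets $X,X'$ with no edge between them. Then, after possibly swapping $X$ and $X'$, the graphs
\[
H_1:=H[X+u+v]+uv,\qquad H_2:=H[X'+u+v]\text{ with $u$ and $v$ identified}
\]
are connected, planar and $\alpha$-critical, and $\alpha(H)=\alpha(H_1)+\alpha(H_2)$.
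\end{lemma}
\begin{proof}
Suppose a vertex $u$ separates $X$ from $X'$. We have $\alpha(H)\ge\alpha(X)+\alpha(X')$. So \eqref{eq:indec} forces equality here, as well as $\alpha(X+u)=\alpha(X)+1$ and $\alpha(X'+u)=\alpha(X')+1$. The two stable sets attaining these values both contain $u$, and their union is too large. Thus there is no cut vertex.

Now consider $\{u,v\}$. Put $j:=\alpha(X)$, $j':=\alpha(X')$ and $\pi:=\alpha(H)-j-j'\ge0$. For $Y\subseteq\{u,v\}$ put $g(Y):=\alpha(X\cup Y)-j$ and $g'(Y):=\alpha(X'\cup Y)-j'$. By~\eqref{eq:indec},
\[
\pi<g(Y)+g'(\{u,v\}\setminus Y)\qquad\text{for all }Y\subseteq\{u,v\}.
\]
If $\pi\ge1$, then $g(\{u,v\})=g'(\{u,v\})=2$. Uniting the two stable sets gives $\pi\ge2$, a contradiction. So $\pi=0$, and therefore $g(u)+g'(u)\le1$ and $g(v)+g'(v)\le1$. Together with $g(u)+g'(v)\ge1$ and $g(v)+g'(u)\ge1$, this gives $g(u)=g(v)$ and $g'(u)=g'(v)=1-g(u)$. After swapping we may assume $g(u)=g(v)=0$.

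Since $g(\{u,v\})\ge1$, we have $\alpha(X+u+v)=j+1$, and every stable set attaining this value contains both $u$ and $v$. As $\pi=0$, a stable set in $X'$ with no neighbor in $\{u,v\}$ has size at most $j'-1$. Hence $\alpha(H_1)=j$ and $\alpha(H_2)=j'$, and deleting $uv$ from $H_1$ increases its stability number.

Let $e$ be an edge of $H$, and let $J$ be a stable set of size $j+j'+1$ in $H-e$.
\begin{itemize}[nosep]
\item Suppose $e$ has an end in $X$. If $u,v\in J$, then $|J\cap X'|\le j'-1$, and we take $(J\setminus X')-v$. Otherwise we take $J\setminus X'$. Either way we get a stable set of size at least $j+1$ in $H_1-e$.
\item Suppose $e$ has an end in $X'$. If $u,v\in J$, then $|J\cap X'|\ge j'$, and we add the identified vertex to $J\cap X'$. Otherwise $|J\cap X'|\ge j'+1$. Either way we get a stable set of size at least $j'+1$ in $H_2-e$.
\end{itemize}
So both graphs are $\alpha$-critical; in particular the identification creates no parallel edges. Since $H$ has no cut vertex, there are $u$-$v$-paths through $X$ and through $X'$. Hence $H_1$ and $H_2$ are connected minors of $H$.
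\end{proof}

\subsection{Short tours in triangulations}

Let $\tilde H$ be a plane triangulation with $n\ge4$ vertices. For a triangle $W$ of $\tilde H$, let $X(W)$ be the set of vertices strictly inside it. Call $W$ \emph{full} if $X(W)\ne\emptyset$. The outer triangle is full. Since $\tilde H$ is simple, its triangles form a laminar family.

Let $W_1,\dots,W_q$ be the $\preceq$-minimal full triangles, and put $X_i:=X(W_i)$. The sets $X_i$ are nonempty and pairwise disjoint. They are disjoint from all the triangles $W_k$, and all neighbors of $X_i$ outside $X_i$ lie in $W_i$.

The next proof uses the technique of~\cite{JY02} for splicing Hamiltonian paths along separating triangles.

\begin{lemma}\label{lem:tour}
$\tilde H$ has a $2$-edge-connected spanning subgraph with $n+q-1$ edges.
\end{lemma}
\begin{proof}
For a full triangle $W$, let $q(W)$ be the number of indices $i$ with $W_i\preceq W$. We show by induction that, for any two vertices $u,v$ of $W$, there are paths $P_1,\dots,P_{q(W)}$ with these properties:
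\begin{itemize}[nosep]
\item their sets of inner vertices are nonempty and partition $X(W)$;
\item $P_1$ joins $u$ and $v$;
\item the ends of each $P_k$ lie on $W\cup P_1\cup\dots\cup P_{k-1}$.
\end{itemize}

Let $W^1,\dots,W^m$ be the maximal full triangles strictly below $W$. Delete all sets $X(W^k)$ from $\tilde H[W\cup X(W)]$. The result $A$ is a triangulation with at least four vertices and no separating triangle. Let $w$ be the third vertex of $W$. Take a Hamiltonian cycle of $A$ from Theorem~\ref{thm:JY}, with $W'=W^1$ if $m\ge1$, and delete $w$. We obtain a $u$-$v$-path whose inner vertices are $V(A)\setminus W$.

If $m=0$ we are done. Otherwise this path contains an edge $e$ of $W^1$. Apply the induction hypothesis to $W^1$ and the ends of $e$, and replace $e$ by the first path it provides. This gives $P_1$. Append the other paths for $W^1$, and then all paths for $W^2,\dots,W^m$, choosing the pairs of ends arbitrarily. This gives $\sum_k q(W^k)=q(W)$ paths, as required.

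For the outer triangle $uvw$, the path $P_1$ and the edges $vw,wu$ form a cycle. The remaining $q-1$ paths are ears that extend this cycle to a spanning subgraph with $n+q-1$ edges.
\end{proof}

\subsection{Large stable sets}

The extra $q-1$ edges are paid for by the following strengthening of the bound $4\alpha\ge n$.

\begin{lemma}\label{lem:stable}
If $H$ is a connected $\alpha$-critical spanning subgraph of $\tilde H$, then $4\alpha(H)\ge n+q-1$.
\end{lemma}
\begin{proof}
Stable sets and neighbors refer to $H$ unless stated otherwise. Put
\[
B:=V(H)\setminus\bigcup_iX_i,\qquad j_i:=\alpha(X_i),\qquad s_i:=4j_i-|X_i|.
\]
Say that a set $Y\subseteq B$ \emph{blocks} $X_i$ if every stable set of size $j_i$ in $X_i$ has a neighbor in $Y$. This depends only on $Y\cap W_i$. We make two observations.
\begin{enumerate}[label=(\roman*)]
\item\label{ob:count} \emph{If $W_i$ contains $r$ pairwise disjoint sets that block $X_i$, then $s_i\ge r$.} In $\tilde H[X_i\cup W_i]$, contract each of these sets to a vertex and delete the rest of $W_i$. The resulting planar graph has $|X_i|+r$ vertices. The $r$ new vertices form a clique, and a stable set containing one of them has at most $j_i-1$ vertices in $X_i$. So the stability number is at most $j_i$, and the four-color theorem gives $|X_i|+r\le4j_i$.
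\item\label{ob:whole} \emph{$W_i$ blocks $X_i$, and hence $s_i\ge1$.} Otherwise $\alpha(H)\ge\alpha(X_i)+\alpha(V(H)\setminus X_i)$, contrary to~\eqref{eq:indec}.
\end{enumerate}

\emph{Merging.} Start with the partition of $B$ into singletons. As long as two distinct classes block the same $X_i$, merge them and charge this merge to $i$. Both classes meet the triangle $W_i$, so every class remains connected in $\tilde H[B]$. By induction on the merges, the following holds: if a class $K$ blocks $X_i$, and $m$ of the merges that built $K$ were charged to $i$, then $K\cap W_i$ contains $m+1$ pairwise disjoint sets blocking $X_i$.

Let $m_i$ be the total number of merges charged to $i$. At the end, at most one class blocks $X_i$. If a class $K$ does, we say that $i$ is \emph{attached} to $K$; then all $m_i$ merges took place within $K$. If $i$ is not attached to any class, then $m_i=0$. By \ref{ob:count} and \ref{ob:whole},
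\begin{equation}\label{eq:si}
s_i\ge m_i+1\qquad\text{for all }i.
\end{equation}
Call $i$ \emph{loose} if it is attached to a class $K$ and $W_i\setminus K$ also blocks $X_i$. In that case \ref{ob:count} gives $s_i\ge m_i+2$. Call a class \emph{good} if no loose index is attached to it. The number of good classes is at least
\begin{equation}\label{eq:good}
|B|-\sum_im_i-|\{i:i\text{ is loose}\}|\ \ge\ |B|-\sum_i(s_i-1).
\end{equation}

\emph{A good class gains a vertex.} For a good class $K$, let $K^+$ be the union of $K$ and the sets $X_i$ with $i$ attached to $K$. Let $j(K)$ be the sum of the corresponding $j_i$.

Suppose first that $K^+=V(H)$ for some good class $K$. Then $K=B$, so $\sum_im_i=|B|-1$. By~\eqref{eq:si},
\[
4\alpha(H)\ge4\sum_ij_i=\sum_i\bigl(|X_i|+s_i\bigr)\ge\sum_i|X_i|+|B|-1+q=n+q-1,
\]
and we are done. So assume $K^+\ne V(H)$ for all good $K$.

No index attached to a good class $K$ is loose. Hence $K^+$ contains a stable set of size $j(K)$ with no neighbor outside $K^+$. This gives $\alpha(H)\ge j(K)+\alpha(V(H)\setminus K^+)$, and \eqref{eq:indec} implies
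\[
\alpha(K^+)\ge j(K)+1 .
\]

\emph{Coloring.} Contract each class in $\tilde H[B]$ and apply the four-color theorem. We obtain a set $\Kscr$ containing at least a quarter of the good classes, no two of which are adjacent in $\tilde H$. Each triangle $W_i$ meets at most one class of $\Kscr$.

For each $K\in\Kscr$, choose a stable set of size $j(K)+1$ in $K^+$. For each $i$ that is not attached to a class of $\Kscr$, choose a stable set of size $j_i$ in $X_i$ with no neighbor in $\bigcup\Kscr$. This is possible because the only class of $\Kscr$ that may meet $W_i$ does not block $X_i$. If instead $i$ is attached to $K\in\Kscr$, then $W_i$ meets $K$ and thus no other class of $\Kscr$. So the union of all chosen sets is stable, and it has size $\sum_ij_i+|\Kscr|$. By~\eqref{eq:good},
\[
4\alpha(H)\ge\sum_i\bigl(|X_i|+s_i\bigr)+|B|-\sum_i(s_i-1)=n+q.\qedhere
\]
\end{proof}

\subsection{Proof of the Span Lemma}

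We use induction on $n$. By Lemma~\ref{lem:twocut}, $H$ has no cut vertex. If $n\le3$, then $H$ is $K_2$ or $K_3$ and $\spn(H)\le n/2$, which suffices. Let $n\ge4$.

\emph{Case 1: $H$ has a separator $\{u,v\}$ with $d(u,v)\le1$.} Take $H_1$ and $H_2$ from Lemma~\ref{lem:twocut}. Each has at least two and fewer than $n$ vertices, and together they have $n+1$. The given map is a placement of $H_1$ in $T$. It also induces a placement of $H_2$ in the tree obtained from $T$ by contracting the path between the images of $u$ and $v$. With these placements,
\[
\spn(H)\le\spn(H_1)+\spn(H_2).
\]
Both inequalities follow by adding those for $H_1$ and $H_2$.

\emph{Case 2: there is no such separator.} Embed $H$ in the plane and root $T$ arbitrarily. We add edges until we have a triangulation, while keeping a placement.

Consider a face bounded by a cycle of length at least $4$. Let $w$ be a vertex of this cycle whose image is farthest from the root, and let $u,v$ be its neighbors on the cycle. Let $a$ be the lowest common ancestor of the images of $u$ and $w$. By symmetry we may assume that $a$ is also an ancestor of the image of $v$. The image of $v$ is at least as close to $a$ as that of $w$, so $d(u,v)\le d(u,w)\le1$.

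Draw the edge $uv$ in the face. If $uv$ were already present, its two copies would separate $w$ from the rest of the face boundary, and we would be in Case~1. Repeating this step yields a simple plane triangulation $\tilde H\supseteq H$ for which our map is still a placement.

Consider the subgraph from Lemma~\ref{lem:tour}. Each of its edges corresponds to a path of length at most $1$ in $T$. The subgraph is spanning and $2$-edge-connected, so every edge of the spanned subtree lies on at least two of these paths. Hence
\[
\spn(H)\le\tfrac12(n+q-1).
\]
Lemma~\ref{lem:stable} now gives the first inequality. The second follows from $q\le\alpha(H)$, which holds because no edge joins two of the sets $X_i$. \qed

\section{Packing cycles by rounding an LP solution}\label{sec:round}

\subsection{Finding a cheap subtree}

Fix $h\in[0,\frac12]$ and put $\beta:=2-2h$. Combine the two inequalities of the Span Lemma with coefficients $1-2h$ and $2h$, and use $\alpha(H)\ge1$. This gives
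\begin{equation}\label{eq:span}
\spn(H)\le\beta\,\alpha(H)+h\bigl(|V(H)|-2\bigr).
\end{equation}

Let $\Lscr$ be a nonempty laminar family with a feasible weighting $x$. For $\Sscr\subseteq\Lscr$, let $t(\Sscr)$ be the number of leaves of $\Lscr$ in $\Sscr$, and let $\alpha(\Sscr)$ be the size of a largest packing of these leaves. The \emph{budget} of $\Sscr$ is
\[
b(\Sscr):=\beta\,\alpha(\Sscr)+h\bigl(t(\Sscr)-1\bigr).
\]

\begin{lemma}\label{lem:reduce}
Suppose that no resource lies on three leaves of $\Lscr$. Then $x(\Lscr)\le b(\Lscr)$, or there is a non-leaf $C\in\Lscr$ such that
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item $x(\Lscr(C))\le b(\Lscr(C))$, and
\item $\Lscr(C)$ contains a packing of $\alpha(\Lscr(C))$ leaves none of which meets $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $D\in\Lscr$ \emph{heavy} if $x(\Lscr[D])>b(\Lscr[D])$. Leaves are not heavy, since $x_D\le1\le\beta$. If there is a heavy cycle, let $C$ be a $\preceq$-minimal one and put $\Sscr:=\Lscr(C)$. Otherwise put $\Sscr:=\Lscr$. In both cases $\Sscr$ contains no heavy cycle.

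Let $H$ be the graph on the leaves in $\Sscr$ in which two leaves are adjacent if they meet. If $C$ is defined, let $H^+$ arise from $H$ by adding a vertex $o$ adjacent to all leaves that meet $C$.

These graphs are planar. Indeed, the interiors of the leaves and the exterior of $C$ are pairwise disjoint regions, and each resource is on the boundary of at most three of them. Join a point in each region to the resources on its boundary, representing an edge by its midpoint. Then replace the star at each resource by a clique on its at most three neighbors.

Map each leaf to its node in the tree of $\Lscr$, and map $o$ to the parent of $C$. Suppose two vertices of $H$ or $H^+$ are adjacent because of a resource $r$. By Proposition~\ref{prop:between}, $r$ lies on every cycle $D$ for which $e_D$ is on the tree path between their images. Since $x$ is feasible, the map is a placement.

We prove two statements:
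\begin{enumerate}[label=(\arabic*),nosep]
\item[(I)] $x(\Sscr)\le b(\Sscr)$;
\item[(II)] if $C$ is defined and $\alpha(H^+)=\alpha(H)$, then $x(\Sscr\cup\{C\})\le b(\Sscr)$.
\end{enumerate}
They imply the lemma. If $C$ is defined, it is heavy and $b(\Lscr[C])=b(\Sscr)$. So (II) forces $\alpha(H^+)>\alpha(H)$, which is~(b).

Let $(H',\Sscr'):=(H,\Sscr)$ for (I), and $(H',\Sscr'):=(H^+,\Sscr\cup\{C\})$ for (II). Delete edges from $H'$ as long as this does not increase the stability number. The components $F$ of the resulting graph are $\alpha$-critical, and $\sum_F\alpha(F)=\alpha(H)$. In (II), the vertex $o$ is not isolated, for otherwise this sum would exceed $\alpha(H)$.

Call $D\in\Sscr'$ \emph{covered} if $e_D$ lies in the subtree spanned by some component. In (II), the component of $o$ covers $C$. Let $D_1,\dots,D_p\in\Sscr$ be the $\preceq$-maximal uncovered cycles of $\Sscr'$.

Since $D_i$ is uncovered, every component either lies in $\Lscr[D_i]$ or is disjoint from it. So $\alpha(\Lscr[D_i])$ is at most the sum of $\alpha(F)$ over the components in $\Lscr[D_i]$. As $D_i$ is not heavy,
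\begin{equation}\label{eq:inner}
x(\Lscr[D_i])\le\sum_{F\text{ in }\Lscr[D_i]}\bigl(\beta\,\alpha(F)+h|V(F)|\bigr)-h .
\end{equation}

Call the components that lie in no $\Lscr[D_i]$ \emph{outer}, and let $m$ be their number. A leaf that forms a component by itself is uncovered, so each outer component has at least two vertices. Every cycle of $\Sscr'$ outside $\bigcup_i\Lscr[D_i]$ is covered by an outer component. We add \eqref{eq:inner} for all $i$ and \eqref{eq:span} for all outer components, and obtain
\[
x(\Sscr')\le\beta\,\alpha(H)+h|V(H')|-hp-2hm .
\]
In (I) we have $|V(H')|=t(\Sscr)$ and $p+m\ge1$. In (II) we have $|V(H')|=t(\Sscr)+1$ and $m\ge1$. In both cases the right-hand side is at most $b(\Sscr)$.
\end{proof}

\subsection{The rounding algorithm}

\begin{theorem}\label{thm:round}
Let $\Lscr$ be a laminar family with $t$ leaves and a feasible weighting $x$. Put $(\beta,h):=(2,0)$ in the edge case and $(\beta,h):=(\frac43,\frac13)$ in the vertex case. Then there is a packing $\Iscr\subseteq\Lscr$ with
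\[
x(\Lscr)\le\beta|\Iscr|+ht .
\]
For fixed $\delta\in(0,1)$, a packing with $x(\Lscr)\le\frac{\beta}{1-\delta}|\Iscr|+ht$ can be found in polynomial time.
\end{theorem}
\begin{proof}
We use induction on $|\Lscr|$. The empty family is trivial.

Suppose that a resource $r$ lies on three leaves. An edge borders at most two disjoint interiors, so we are in the vertex case. For each of the three leaves, consider the chain of all cycles that have this leaf, and no other leaf, below or equal to them. These three chains are disjoint, and all their cycles contain $r$ by Proposition~\ref{prop:between}. So one chain has weight at most $\frac13=h$. Deleting it reduces the number of leaves by exactly one, and we apply induction.

Otherwise Lemma~\ref{lem:reduce} applies. If $x(\Lscr)\le b(\Lscr)$, take a largest packing of leaves. If not, take $C$ and the packing $\Iscr_1$ from part~(b). By Proposition~\ref{prop:between}, no member of $\Iscr_1$ meets a cycle of $\Lscr\setminus\Lscr(C)$. In that family $C$ is a leaf, so it has $t-t(\Lscr(C))+1$ leaves. Let $\Iscr_2$ be the packing that induction provides for it. By part~(a),
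\[
x(\Lscr)\le\beta|\Iscr_1|+h\bigl(t(\Lscr(C))-1\bigr)+\beta|\Iscr_2|+h\bigl(t-t(\Lscr(C))+1\bigr)=\beta|\Iscr_1\cup\Iscr_2|+ht .
\]

For the algorithm, we apply Baker's scheme to the planar conflict graph of all leaves. For each non-leaf $C$, we also apply it to the leaves in $\Lscr(C)$ that do not meet $C$. By Lemma~\ref{lem:reduce}, one of these $(1-\delta)$-approximate packings $\Iscr_1$ satisfies
\[
x(\Sscr)\le\tfrac{\beta}{1-\delta}|\Iscr_1|+h\bigl(t(\Sscr)-1\bigr),
\]
where $\Sscr$ is $\Lscr$ or $\Lscr(C)$, respectively. We select such a packing, delete $\Sscr$, and continue. There are at most $|\Lscr|$ iterations.
\end{proof}

Now apply Theorem~\ref{thm:round} in the edge case to an optimum LP solution with laminar support. Such a solution exists and can be computed by Theorem~\ref{thm:STV}\,\ref{it:lp} and Proposition~\ref{prop:oracle}. This proves Theorem~\ref{thm:gap}, and with it Theorem~\ref{thm:approx}\,(b).

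\section{Vertex-disjoint packing: $(\frac73+\epsilon)$-approximation}\label{sec:vertex}

Throughout this section $R=V$, and $\Mscr$ is the set of face-minimal cycles. By Theorem~\ref{thm:STV}\,\ref{it:faces}, their interiors are pairwise disjoint.

\subsection{The average damage of a face-minimal cycle}

The next lemma refines the tree-counting argument of~\cite[Section~3.3]{STV}. It allows the face-minimal cycles to meet each other.

\begin{lemma}\label{lem:damage}
Let $\Oscr\subseteq\Cscr$ be a nonempty packing with $\ell$ leaves. For $F\in\Mscr$, let $\Delta(F)$ be the number of cycles of $\Oscr$ that meet $F$. Then every $\Pscr\subseteq\Mscr$ satisfies
\[
\sum_{F\in\Pscr}\Delta(F)\le2|\Pscr|+2\ell-|\Pscr\cap\Oscr| .
\]
\end{lemma}
\begin{proof}
For $F\in\Pscr\cap\Oscr$ we have $\Delta(F)=1$. Assign every other $F\in\Pscr$ to a node of the tree of $\Oscr$: to the smallest cycle above $F$, or to the root if there is none. The family $\Oscr\cup\Mscr$ is laminar and $\Oscr$ is a packing. So by Proposition~\ref{prop:between}, $F$ can meet only the cycle of its node and the children of that node.

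Consider a node with $c$ children and $j$ assigned cycles. The assigned cycles and the at most $c+1$ cycles of $\Oscr$ that they can meet form a bipartite conflict graph. This graph is planar. To see this, represent the assigned cycles and the children by points in their interiors, and the cycle of the node by a point in its exterior. Join each point to the vertices of its cycle. Each vertex lies on at most one cycle of $\Oscr$, so it can be contracted into the point of that cycle.

If $c\le1$, the conflict graph has at most $2j$ edges. Otherwise Euler's formula bounds the number of edges by $2(j+c+1)-4$. In both cases there are at most $2j+2\max\{0,c-1\}$ edges. The terms $\max\{0,c-1\}$ sum to $\ell-1$ over all nodes. So the sum in the lemma is at most $|\Pscr\cap\Oscr|+2|\Pscr\setminus\Oscr|+2\ell$.
\end{proof}

\subsection{The algorithm}

Put $\rho:=\frac73+\epsilon$. Fix $\delta\in(0,\frac12]$ so small that
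\[
8\delta\le\epsilon\qquad\text{and}\qquad(1-\delta)\bigl(\tfrac37-50\delta\bigr)\ge1/\rho .
\]
If $\Cscr$ is empty, we return the empty set. Otherwise we proceed as follows.

\begin{enumerate}
\item Compute $\Mscr$ and an optimum LP solution $x$ with laminar support. Let $L$ be its value.
\item For $i=1,2,\dots$ compute a $(1-\delta)$-approximately largest packing $\Sscr_i$ in $\Mscr\setminus(\Sscr_1\cup\dots\cup\Sscr_{i-1})$. Stop at the first $j\ge0$ for which $\Pscr:=\Sscr_1\cup\dots\cup\Sscr_j$ has size at least $6L$, or $|\Sscr_{j+1}|<\delta L$.
\item If $|\Pscr|<6L$, find a set $Y$ of at most $10\delta L$ vertices that hits all cycles of $\Mscr\setminus\Pscr$. Delete the cycles through $Y$ from the support of $x$. Round the rest by Theorem~\ref{thm:round} to a packing $\Iscr$.
\item For $i=1,\dots,j$, delete the vertices of the cycles in $\Sscr_i$ from $G$ and recurse, obtaining a packing $\Iscr_i$.
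\item Return the largest of $\Sscr_1$, $\Iscr$ (if defined), and $\Sscr_i\cup\Iscr_i$ for $i=1,\dots,j$.
\end{enumerate}

Step~3 can be carried out as follows. If $|\Pscr|<6L$, then $|\Sscr_{j+1}|<\delta L$, and therefore
\begin{equation}\label{eq:rest}
\text{every packing in $\Mscr\setminus\Pscr$ has size at most }2\delta L.
\end{equation}
Repeatedly take a cycle $C^*$ of $\Mscr\setminus\Pscr$ as in Theorem~\ref{thm:STV}\,\ref{it:ecl}, found by enumeration. Add its at most five vertices to $Y$, and discard all cycles that meet $C^*$. The cycles $C^*$ form a packing, so $|Y|\le10\delta L$.

Deleting vertices preserves uncrossability and the support oracle. Let $k$ be the size of a largest packing, so $k\le L\le5k$. Each call makes $j\le6/\delta+1$ recursive calls. In each of them the optimum is at most $k-|\Sscr_i|\le(1-\delta)k$. Hence the recursion has depth $O(\delta^{-1}\log|V|)$, and the running time is polynomial.

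\subsection{Approximation guarantee (Proof of Theorem~\ref{thm:approx}\,(a))}

We show by induction on $k$ that the output has size at least $k/\rho$. Let $\Oscr$ be a largest packing, and let $\ell$ be its number of leaves. We may assume that these leaves are face-minimal, since replacing a leaf by a cycle below it preserves disjointness.

\emph{Case 1: $\ell\ge\frac37k$.} Then $|\Sscr_1|\ge(1-\delta)\frac37k\ge k/\rho$.

\emph{Case 2: $|\Pscr|\le\frac97k$.} Then Step~3 is executed, and the family rounded there has weight at least $L-|Y|$. Each of its leaves has a face-minimal cycle $F$ below or equal to it. Either $F\in\Pscr$, or $F$ contains a vertex of $Y$, which then lies in the interior of the leaf. The leaves have disjoint interiors, so there are at most $|\Pscr|+|Y|$ of them. Since $|Y|\le50\delta k$, Theorem~\ref{thm:round} gives
\[
|\Iscr|\ge\tfrac34(1-\delta)\Bigl(L-\tfrac43|Y|-\tfrac13|\Pscr|\Bigr)\ge(1-\delta)\bigl(\tfrac37-50\delta\bigr)k\ge k/\rho .
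\]

\emph{Case 3: $\ell<\frac37k$ and $|\Pscr|>\frac97k$.} We bound the average of $\Delta$ over $\Pscr$ by Lemma~\ref{lem:damage}. If $|\Pscr|\ge6L$, the average is at most $2+2\ell/(6L)\le\frac73$. Otherwise \eqref{eq:rest} shows that $|\Pscr\cap\Oscr|\ge\ell-2\delta L$. The average is then at most
\[
2+\frac{\ell+2\delta L}{|\Pscr|}\le2+\frac{\frac37k+10\delta k}{\frac97k}\le\frac73+8\delta\le\rho .
\]
The sets $\Sscr_1,\dots,\Sscr_j$ partition $\Pscr$. So for some $i$, the cycles of $\Sscr_i$ meet at most $\rho|\Sscr_i|$ cycles of $\Oscr$. The other cycles of $\Oscr$ survive in the $i$-th recursive call. By induction,
\[
|\Sscr_i|+|\Iscr_i|\ge|\Sscr_i|+\frac{k-\rho|\Sscr_i|}{\rho}=\frac k\rho .
\]
This completes the proof. \qed

\section{Applications and related work}\label{sec:applications}

\subsection{Related work on cycle packing}

Table~\ref{tab} compares our bounds with the earlier ones for general uncrossable families. Schlomberg's thesis~\cite{Sch26} treats the same problems. We could not consult its full text, so our comparisons refer to the papers cited here.

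\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
 & previously & this paper\\
\hline
edge-disjoint, approximation ratio & $3+\epsilon$ \cite{STV} & $2+\epsilon$\\
edge-disjoint, integrality gap & $[2,\,3.49]$ \cite{Sch24} & $2$\\
edge-disjoint, Erd\H{o}s--P\'osa ratio & $[4,\,8.38]$ \cite{MYZ13,Sch24} & $[4,\,4.8]$\\
\hline
vertex-disjoint, approximation ratio & $3+\epsilon$ \cite{STV} & $\frac73+\epsilon$\\
vertex-disjoint, integrality gap & $[2,\,3.49]$ \cite{Sch24} & not improved\\
\hline
\end{tabular}
\caption{Bounds for general uncrossable families in planar graphs.}\label{tab}
\end{table}

Some special families were already better understood in the edge case. Directed cycles can be packed optimally by the Lucchesi--Younger theorem~\cite{LY78}. Ratio $2$ was known for odd cycles~\cite{KV04}, and ratio $2+\epsilon$ for all cycles of an undirected graph~\cite{CPR03}. For the latter family the integrality gap was not known exactly, and Theorem~\ref{thm:gap} shows that it is $2$. In the vertex case, Theorem~\ref{thm:approx}\,(a) also improves the ratio $3$ for all cycles of an undirected planar graph~\cite{CFS12,MYZ13}.

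The four-color theorem has been used before to round cycle packings, notably in~\cite{FHRV07,GKS22,Sch24}. Garg, Kumar and Seb\H{o} lose a factor $2$ in passing to a half-integral solution, and another factor $2$ in coloring it. Their examples show that the first step cannot be lossless. Our rounding does not pass through a half-integral solution.

\subsection{Cycle transversal and the Erd\H{o}s--P\'osa property}

Berman and Yaroslavtsev~\cite{BY12}, improving on~\cite{GW98}, showed that the dual of~\eqref{eq:lp} has integrality gap at most $2.4$ for uncrossable families in planar graphs. See~\cite[Section~6.2]{STV} for the edge case. Together with Theorem~\ref{thm:gap}, this gives:

\begin{corollary}
If an uncrossable family in a planar graph has at most $k$ edge-disjoint members, then some set of at most $4.8\,k$ edges hits all its members.
\end{corollary}

An example of Kr\'al' (see~\cite{MYZ13}) shows that the constant cannot be smaller than $4$.

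\subsection{The disjoint paths problem}

Constant-factor algorithms for fully planar edge-disjoint paths were first obtained in~\cite{HMMSV21,GKS22}. These papers left the integrality gap between $2$ and $4$. Apply Theorem~\ref{thm:gap} to $D$-cycles, after replacing capacitated edges by parallel copies. Together with the lower bound of~\cite{GKS22}, this closes the question.

\begin{corollary}
In undirected fully planar instances with integral capacities, the maximum value of a fractional multiflow is at most twice that of an integral multiflow. The factor $2$ is best possible.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have determined the integrality gap of edge-disjoint packing for uncrossable families in planar graphs, and improved the approximation ratios of both packing problems.

Two natural statements remain unproved. The first is that the gap is also $2$ in the vertex case. By the proof of Lemma~\ref{lem:reduce}, it would follow if the inequality $\spn(H)\le2\alpha(H)$ extended to the non-planar conflict graphs that arise when four or more regions share a vertex, with placements coming from feasible weightings. The second is that these problems have polynomial-time approximation schemes. Any ratio below $2$ requires an upper bound on the optimum that is stronger than~\eqref{eq:lp}.

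\end{document}
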